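\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\vect}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MI}{\mathrm{I}}

\begin{document}
\title{Approximating Support Bribery for Arbitrary Electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In support bribery, a campaign manager pays voters to change the number of
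candidates they approve of. Schlotter, Faliszewski, and Elkind parameterized
this problem by the total change $b$ in the approval counts. They solved it in
time $2^{O(b^2)}$ when all counts move in the same direction, and gave an FPT
approximation scheme for SP-AV on single-peaked electorates. We show that under
SP-AV, for \emph{all} preferences and \emph{all} cost functions, a
$(1+\eps)$-approximation can be found deterministically in time
$2^{O(b)}n^{\lceil 1/\eps\rceil-1}$, where $n$ is the number of voters. We also
solve the one-directional problem exactly in time $2^{b+o(b)}$, for SP-AV and
for both variants of Fallback voting. (Polynomial factors are omitted.) These
results are essentially best possible. Unless $\mathrm{FPT}=\mathrm{W[1]}$, the
dependence on $b$ cannot be made subexponential, and under Fallback voting the
general problem has no FPT approximation whose ratio depends only on $b$, even
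for unit costs. An exponent of $o(1/\eps)$ in our scheme would solve
$k$-\textsc{sum} in time $N^{o(k)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An approval ballot tells us where a voter draws the line between acceptable and
unacceptable candidates. Brams and Sanver proposed two rules whose ballots
consist of such a line together with a ranking: Sincere-Strategy
Preference-Based Approval voting (SP-AV)~\cite{bs06} and Fallback
voting~\cite{bs09}. Under these rules, a campaign can change the outcome
without changing anybody's ranking. It may persuade one voter to extend her
approval down to the preferred candidate, and another to withdraw his approval
from a rival.

The task of finding a cheapest campaign of this kind is known as \emph{support
bribery}. It belongs to the family of bribery problems introduced by
Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{fhh09}, and its NP-hardness
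under SP-AV goes back to Elkind, Faliszewski, and Slinko~\cite{efs09}. In a
close race, however, a few small changes may be enough. It is therefore natural
to look for algorithms that are efficient when the total change $b$ in the
approval counts is small.

This parameterization is due to Schlotter, Faliszewski, and
Elkind~\cite[Theorems~10--12]{sfe}. They proved that if the counts may only go
up, or may only go down, then the problem can be solved in time
$2^{O(b^2)}|I|^{O(1)}$ for SP-AV, Fallback, and simplified Fallback; here $|I|$
is the input size. If both directions are allowed, the problem becomes
W[1]-hard, even for single-peaked electorates and unit costs. For this harder
problem they gave a $(1+\eps)$-approximation algorithm with running time
$2^{O(b\log b)}n^{\lfloor1/\eps\rfloor}|I|^{O(1)}$, under three assumptions:
the rule is SP-AV, the electorate is single-peaked, and every change costs at
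least~$1$. Related work has dealt with other parameters, such as the number of
candidates~\cite{kkm20}, and with other campaign models, such as extension
bribery~\cite{frrs15} and shift bribery~\cite{bcfnn16,fms21}. To our knowledge,
the algorithms of~\cite{sfe} have remained the best ones for the parameter~$b$.

Our main result (Theorem~\ref{thm:main}) removes the assumptions on the
electorate and on the costs, and at the same time makes the dependence on $b$
single-exponential. It is a deterministic $(1+\eps)$-approximation algorithm
for SP-AV with running time
\[
  2^{O(b)}\,n^{\lceil1/\eps\rceil-1}\,|I|^{O(1)},
\]
where the hidden constants do not depend on $\eps$. The remaining assumption
cannot be removed: for both Fallback rules we rule out even very weak
approximation (Theorem~\ref{thm:fallback}). For the one-directional problem, we
reduce the factor $2^{O(b^2)}$ to $2^{b+o(b)}$ for all three rules
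(Theorem~\ref{thm:onesided}). We also show that a subexponential dependence on
$b$ would imply $\mathrm{FPT}=\mathrm{W[1]}$ (Theorem~\ref{thm:subexp}), and
that an exponent sublinear in $1/\eps$ would give an $N^{o(k)}$ algorithm for
$k$-\textsc{sum} (Theorem~\ref{thm:exponent}). None of our lower bounds uses
the Exponential Time Hypothesis, which has recently been reported to be false
(see~\cite{mol26}).

From~\cite{sfe} we take the idea of paying for one additional voter, whose
approval lets the preferred candidate tolerate one more point for her rivals.
There, the other voters are found by exploiting the intervals of a
single-peaked profile. We use instead a new fact about set packing: a single
list of $2^{O(b)}$ packings contains an optimal one for \emph{every} capacity
function with at most $b$ zeros (Lemma~\ref{lem:list}). The list is built from
representative families~\cite{flps16}, and we bound its length by an entropy
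argument. The closest construction we know of is that of Kundu et
al.~\cite{kpsz26}, who use representative families to retain the subpackings of
one canonical packing of disjoint sets of bounded size.

Section~\ref{sec:prelim} fixes the model and states the tools that we use.
Section~\ref{sec:onesided} deals with campaigns that move all counts in one
direction. Section~\ref{sec:spav} presents the approximation scheme for SP-AV,
and Section~\ref{sec:fallback} contains the hardness result for Fallback
voting. We close with some open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. An \emph{election} consists of a set $C$ of $m$
candidates and a list $V$ of $n$ voters. Each voter $v$ has a linear order over
$C$ and an \emph{approval count} $\ell_v\in\{0,\dots,m\}$. The position of $c$
in this order is $\rank(c,v)$, and $v$ \emph{approves} $c$ if
$\rank(c,v)\le\ell_v$.

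\medskip\noindent{\bf Voting Rules\ }
For $0\le j\le m$, let $s_j(c)$ be the number of voters who approve $c$ and rank
her in one of the first $j$ positions. We call $s(c)=s_m(c)$ the \emph{score} of
$c$, and we set $M=\lfloor n/2\rfloor+1$. The \emph{SP-AV} winners are the
candidates with the highest score. If all scores are below $M$, both Fallback
rules elect the SP-AV winners. Otherwise, the \emph{winning round} is the least
$j$ such that $s_j(c)\ge M$ for some $c$. \emph{Fallback} then elects the
candidates who maximize $s_j$, and \emph{simplified Fallback} elects all $c$
with $s_j(c)\ge M$.

\medskip\noindent{\bf Campaign Management\ }
We use the model of~\cite{sfe}.

\begin{definition}
An instance $I$ of \textsc{support bribery} consists of an election, a
preferred candidate $p$, and a cost function
$\sigma_v\colon\{-\ell_v,\dots,m-\ell_v\}\to\Z_{\ge0}\cup\{+\infty\}$ for each
voter $v$. We require that $\sigma_v(0)=0$ and that $\sigma_v(t)$ does not
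decrease as $t$ moves away from $0$. A \emph{bribery} $\vect=(t_v)_{v\in V}$
replaces each $\ell_v$ with $\ell_v+t_v$. Its \emph{cost} is
$\sum_v\sigma_v(t_v)$ and its \emph{total change} is $\sum_v|t_v|$. It is
\emph{successful} if $p$ is among the winners of the resulting election.
\end{definition}

A cost function is \emph{positive} if it is infinite for all $t<0$, and
\emph{negative} if it is infinite for all $t>0$. A voter is \emph{frozen} if
every nonzero change has infinite cost. We speak of \emph{unit costs} if
$\sigma_v(t)=|t|$ for all $v$ and $t$. If $v$ does not approve $p$, then
\emph{buying} $v$ means raising her approval count to $\rank(p,v)$. The cost of
doing so is her \emph{price} $\pi(v)$.

Let $\opt(I)$ be the least cost of a successful bribery, and let $\opt_b(I)$ be
the least cost of a successful bribery with total change at most $b$ (or
$+\infty$ if there is none).

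\begin{definition}
A \emph{$\rho$-approximation algorithm} receives $I$ and an integer $b\ge1$.
Whenever $\opt_b(I)$ is finite, it returns a successful bribery of cost at most
$\rho\cdot\opt_b(I)$. For $\rho=1$ we call the algorithm \emph{exact}.
\end{definition}

The parameter $\beta'(I)$ of~\cite{sfe} is the least total change of an optimal
bribery. For $b\ge\beta'(I)$ we have $\opt_b(I)=\opt(I)$, so supplying
$b=\beta'(I)$ gives the setting of~\cite{sfe}. As in that paper, the total
change of the returned bribery may exceed~$b$. In all our reductions the
yes-instances satisfy $b\ge\beta'(I)$, so the lower bounds also apply to
algorithms that work only under this promise.

\medskip\noindent{\bf Parameterized Complexity\ }
An \emph{FPT algorithm} runs in time $f(b)|I|^{O(1)}$ for a computable
function~$f$. We reduce from the following two problems; the first one is
W[1]-hard with parameter $k$~\cite{fhrv09}.

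\begin{definition}
In \textsc{multicolored clique}, the input is a graph $(\calV,\calE)$ whose
vertices are partitioned into independent sets $\calV^1,\dots,\calV^k$, and the
question is whether it has a $k$-clique. In $k$-\textsc{sum}, the input consists
of $k$ lists, each with at most $N$ integers of absolute value at most
$N^{2k}$, and the question is whether one can pick an integer from each list so
that the sum is zero.
\end{definition}

Our algorithms use two known results. The first is the theorem of Fomin et al.\
on weighted representative families, in the case of uniform matroids.

\begin{prop}[\cite{flps16}]\label{prop:rep}
Given a family $\calF$ of $a$-element sets with nonnegative weights and an
integer $y\ge0$, one can compute a subfamily $\calF'$ with
$|\calF'|\le\binom{a+y}{a}$ that has the following property. If $|Y|\le y$ and
$F\in\calF$ is disjoint from $Y$, then some $F'\in\calF'$ of no greater weight
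is disjoint from $Y$. The algorithm is deterministic, and its running time is
$2^{O(a+y)}$ times a polynomial in the input size.
\end{prop}

The second is Nederlof's theorem on multilinear monomials in skewed circuits,
applied over the min-plus semiring to the circuit that sums over all paths of
an acyclic digraph. (The path itself is recovered by deleting arcs one at a
time.)

\begin{prop}[{\cite[Theorem~1.2]{ned25}}]\label{prop:path}
Consider an acyclic digraph with nonnegative integer arc weights, in which some
arcs carry labels. Among the paths between two given vertices that have exactly
$h$ labeled arcs, all with distinct labels, one of minimum weight can be found
deterministically in time $2^{h+o(h)}$ times a polynomial in the input size.
\end{prop}

\section{Support Bribery with Positive or Negative Costs}\label{sec:onesided}

We begin with campaigns in which all approval counts move in the same
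direction. The algorithm for negative costs will serve as a subroutine in
Section~\ref{sec:spav}.

\begin{theorem}\label{thm:onesided}
For SP-AV, Fallback, and simplified Fallback, \textsc{support bribery} has a
deterministic exact algorithm that runs in time $2^b|I|^{O(1)}$ if all cost
functions are negative, and in time $2^{b+o(b)}|I|^{O(1)}$ if all cost functions
are positive.
\end{theorem}

\begin{proof}
We say that an election \emph{meets the target} $(j,x,y_1,y_2)$ if
\[
  s_j(p)\ge x,\qquad\text{and}\qquad
  s_{j-1}(c)\le y_1,\quad s_j(c)\le y_2\quad\text{for all }c\ne p .
\]
For SP-AV we use the targets $(m,x,x,x)$ with $0\le x\le n$. For both Fallback
rules we use those among them with $x<M$. In addition, for every $j\in[m]$ we
use the targets $(j,x,M-1,x)$ with $M\le x\le n$ for Fallback, and the target
$(j,M,M-1,n)$ for simplified Fallback. Under each rule, $p$ wins if and only if
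one of its targets is met. (Note that if $p$ reaches a majority in an earlier
round than all other candidates, then she wins.) There are polynomially many
targets, so it suffices to treat one of them. Below, all scores refer to the
input election.

\medskip\noindent\emph{Negative cost functions.}\quad
For $c\ne p$, set
\[
  d_1(c)=\max\{0,\,s_{j-1}(c)-y_1\},\qquad d(c)=\max\{d_1(c),\,s_j(c)-y_2\}.
\]
Call the withdrawal of an approval \emph{early} if it concerns a position before
$j$, and \emph{late} if it concerns position $j$; other withdrawals are
irrelevant. The target is met exactly when $p$ suffers at most $s_j(p)-x$
relevant withdrawals and each $c\ne p$ suffers at least $d(c)$, of which at
least $d_1(c)$ are early. If $\sum_cd(c)>b$, this is impossible with total
change at most $b$, and we discard the target.

Otherwise, give each $c$ a supply of $d_1(c)$ red tokens and $d(c)-d_1(c)$ blue
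tokens. An early withdrawal from $c$ removes her first remaining red token or,
if there is none, her first remaining blue token. A late withdrawal removes her
first remaining blue token. If no such token exists, nothing happens.
Regardless of the order of the withdrawals, all tokens of $c$ disappear if and
only if the condition on $c$ holds. We now process the voters one by one, trying
every possible decrease for each. For every set of remaining tokens and every
number of relevant withdrawals from $p$, we keep a cheapest bribery. This
dynamic program has at most $2^b(n+1)$ states per voter, and it finds a cheapest
bribery that meets the target.

\medskip\noindent\emph{Positive cost functions.}\quad
Let $k=\max\{0,x-s_j(p)\}$. Take a bribery that meets the target. Keep $k$ of
the increases that add a point to $s_j(p)$, cut each of them off at $p$, and
cancel all others. The target is still met, and neither the cost nor the total
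change grows. Hence we need only consider buying $k$ voters who rank $p$ in the
first $j$ positions. All new approvals for a candidate $c\ne p$ then lie before
position $j$, so the target is met exactly when each such $c$ gains at most
\[
  \kappa(c)=\min\{y_1-s_{j-1}(c),\;y_2-s_j(c)\}
\]
approvals. If some $\kappa(c)$ is negative, we discard the target.

We build an acyclic digraph with main vertices $(i,g)$, where $0\le i\le n$ and
$0\le g\le k$. An unlabeled arc of weight $0$ leads from $(i-1,g)$ to $(i,g)$.
If the $i$-th voter $v$ has $\ell_v<\rank(p,v)\le j$ and a finite price, we add
a route from $(i-1,g)$ to $(i,g+1)$ for each $g<k$. It starts with an unlabeled
arc of weight $\pi(v)$. Then, for each $c\neq p$ who gains an approval when $v$
is bought, it passes through a bundle of $\kappa(c)$ parallel arcs of weight
$0$, labeled $(c,1),\dots,(c,\kappa(c))$. A path from $(0,0)$ to $(n,k)$ with
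distinct labels describes a bribery that meets the target, and its weight is
the cost. Conversely, every bribery of the above form that meets the target with
finite cost and total change at most $b$ is described by such a path with at
most $b$ labels. It remains to apply Proposition~\ref{prop:path} for
$h=0,\dots,b$.
\end{proof}

Next we show that an exponential dependence on $b$ is unavoidable, even if any
constant approximation ratio is acceptable. The proof assembles known
ingredients: the hypercube set system of Feige~\cite{fei98}, used as in
parameterized gap reductions for set cover~\cite{klm19,lin19,gr26}, and the
observation that a reduction may let the parameter grow
logarithmically~\cite{cj03,mol26}.

\begin{theorem}\label{thm:subexp}
Let $\rho\ge1$ be a constant, and let $g$ be a positive, computable,
nondecreasing, and unbounded function. Unless $\mathrm{FPT}=\mathrm{W[1]}$,
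\textsc{support bribery} has no $\rho$-approximation algorithm with running time
$2^{b/g(b)}|I|^{O(1)}$. This holds for each of the three rules, even if all
cost functions are positive, and even if all are negative.
\end{theorem}

\begin{proof}
Take an instance of \textsc{multicolored clique} with $N$ vertices and $k\ge2$.
Let $K=\binom k2$ and $h=2\lceil\rho K\rceil$; we may assume that $N\ge h$. In
FPT time we can construct a family $\Phi$ of $2^{O(h)}\log N$ maps
$\calV\to[h]$ such that every set of at most $h$ vertices is mapped injectively
by one of them~\cite{nss95}. Let $\Omega$ consist of all pairs $(\phi,\psi)$,
where $\phi\in\Phi$ and $\psi$ maps $[h]^k$ to the two-element subsets of $[k]$.
For an edge $e=uv$ with $u\in\calV^i$ and $v\in\calV^j$, let $X_e$ contain
$(\phi,\psi)$ if some $a\in[h]^k$ satisfies $\psi(a)=\{i,j\}$, $a_i=\phi(u)$,
and $a_j=\phi(v)$.

If $u_1,\dots,u_k$ is a clique with $u_i\in\calV^i$, then the sets of its $K$
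edges cover $\Omega$: given $(\phi,\psi)$, take
$a=(\phi(u_1),\dots,\phi(u_k))$. Now suppose that there is no $k$-clique, and
let $F$ be a set of at most $\rho K$ edges. Choose $\phi$ injective on their
endpoints. For each $a\in[h]^k$ there is a pair $\{i,j\}$ such that no edge
$uv\in F$ with $u\in\calV^i$, $v\in\calV^j$ has $\phi(u)=a_i$ and
$\phi(v)=a_j$; otherwise, by injectivity, $F$ would contain a $k$-clique. Let
$\psi(a)$ be such a pair. Then $(\phi,\psi)$ lies in no $X_e$ with $e\in F$.

The candidates are $\Omega\cup\{p\}$, and each edge $e$ gives one voter. For
negative costs, this voter approves exactly $X_e$, and every decrease costs~$1$.
For positive costs, she approves nobody and ranks $\Omega\setminus X_e$ first
and $p$ next, and every increase costs~$1$. We add frozen voters, each approving
one candidate, so that every member of $\Omega$ leads $p$ by exactly one point.
Finally, we add frozen voters who approve nobody until they form a majority;
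this makes the three rules coincide after any bribery of finite cost. In both
cases $\opt(I)$ is the least number of sets $X_e$ that cover $\Omega$.

Set $b=K(|\Omega|+1)$. If there is a $k$-clique, then $\opt_b(I)=\opt(I)\le K$,
and otherwise $\opt(I)>\rho K$. So a $\rho$-approximation algorithm decides the
instance. We have $b\le f(k)\log_2N$ for a computable $f$. If $g(b)\ge f(k)$,
then $2^{b/g(b)}\le N$. If not, then $b$ is bounded by a computable function of
$k$. Either way, we obtain an FPT algorithm for \textsc{multicolored clique}.
\end{proof}

\section{Support Bribery under SP-AV}\label{sec:spav}

When both directions are allowed, the two halves of a campaign interact. The
number of new approvals that a rival may receive depends on which other voters
withdraw their approval from her, and we do not know this in advance. We will
therefore prepare a short list of sets of voters to buy, which is good for all
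such bounds at once.

It is convenient to work in an abstract setting. Let $\calU$ be a finite set of
\emph{items}. Each item $u$ has a price $\pi(u)\in\Z_{\ge0}$ and a subset $S_u$
of a finite ground set $\Omega$. We assume that $S_u$ contains a \emph{private
element} $e_u$, which belongs to the set of no other item. For
$Q\subseteq\calU$ and $\omega\in\Omega$, define
\[
  \pi(Q)=\sum_{u\in Q}\pi(u),\qquad z(Q)=\sum_{u\in Q}|S_u|,\qquad
  \lambda_Q(\omega)=|\{u\in Q\mid\omega\in S_u\}| .
\]
We call $z(Q)$ the \emph{size} of $Q$ and $\lambda_Q$ its \emph{load}. Let
$\supp(Q)$ be the set of elements with load at least $1$, and let $\rep(Q)$ be
the set of \emph{repeated} elements, that is, those with load at least~$2$.

The following counting lemma is the core of our analysis. Roughly, it says that
if the members of a subset-closed family are easy to describe once their
repeated elements are known, then they are easy to describe outright. The
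reason is that an element repeated across two parts of a member is determined
cheaply by either part, so it can be charged to their mutual information. As in
correlation rounding~\cite{rt12}, this mutual information is small after a
random portion of the member has been revealed.

\begin{lemma}\label{lem:count}
Let $q\ge1$, and let $\calL$ be a family of subsets of $\calU$, each of size
$z(Q)\le q$, that is closed under taking subsets. Suppose that
\begin{equation}\label{eq:hyp}
  \sum_{Q\in\calL:\ \rep(Q)\subseteq D}x^{z(Q)}\le e^{13qx}
\end{equation}
for all $D\subseteq\Omega$ with $|D|\le q$ and all $0<x\le1/4$. Then
$|\calL|\le e^{14q}$.
\end{lemma}

\begin{proof}
We measure entropy with natural logarithms and use two standard facts. Suppose
that a random variable $Z$ lies in a finite set $\mathcal Z$ determined by $Y$,
and that $z$ is a real function on the possible values of $Z$. For $0<x\le1$,
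Gibbs' inequality gives
\begin{equation}\label{eq:gibbs}
  H(Z\mid Y)\le\E\Big[\ln\sum_{\zeta\in\mathcal Z}x^{z(\zeta)}\Big]
  +\E[z(Z)]\ln(1/x).
\end{equation}
In particular, if $Z$ is a subset of a set $A$ determined by $Y$, then
\begin{equation}\label{eq:subset}
  H(Z\mid Y)\le x\,\E|A|+\E|Z|\,\ln(1/x).
\end{equation}
Second, any random variables $Z,Y,Y'$ satisfy
\begin{equation}\label{eq:common}
  H(Z)\le\MI(Y;Y')+H(Z\mid Y)+H(Z\mid Y'),
\end{equation}
because $H(Z)-H(Z\mid Y')=\MI(Z;Y')\le\MI(Y;Y')+H(Z\mid Y)$. The same holds
with every term conditioned on a further variable.

\medskip\noindent\emph{Revealing a random member.}\quad
We may assume that $\calL$ is nonempty. By adding items that occur in no member,
we may also assume that $N=|\calU|$ is a power of two and $N\ge2$. Choose
$Q\in\calL$ uniformly at random, and, independently, arrange the items in a
uniformly random order. \emph{All entropies below are conditioned on this
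order.} Let $X_i$ indicate whether the $i$-th item lies in $Q$. For
$J\subseteq[N]$, write $X_J=(X_i)_{i\in J}$, let $Q_J$ consist of the items of
$Q$ with positions in $J$, and let $U_J=\supp(Q_J)$. With $\mu=q/N$, we have
\[
  \E|U_J|\le\E[z(Q_J)]\le\mu|J| .
\]
For $0\le t<N$, set $a_t=H(X_{t+1}\mid X_{[t]})$. By symmetry,
$a_t=H(X_i\mid X_{[t]})$ for every $i>t$. Since conditioning does not increase
entropy, the sequence $(a_t)$ is nonincreasing. By the chain rule,
$\ln|\calL|=a_0+\dots+a_{N-1}$. Moreover, $\Pr[X_1=1]\le\mu$, so
\eqref{eq:subset} with $x=1/N$ yields
\begin{equation}\label{eq:base}
  a_1\le a_0\le 1/N+\mu\ln N\le\mu(1+\ln N).
\end{equation}

Fix a power of two $t\le N/2$. Let $P=[t]$ and $T=[2t]\setminus[t]$, and put
\[
  h_t=H(X_T\mid X_P)=a_t+\dots+a_{2t-1}.
\]
Split $T$ recursively into halves, down to single positions. For each interval
$J$ of this hierarchy that has halves $J'$ and $J''$, define
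\[
  Z_J=(U_{J'}\cap U_{J''})\setminus U_P ,
\]
and let $D$ be the union of $U_P$ and all the sets $Z_J$. Any two positions of
$T$ lie in different halves of some $J$, so $\rep(Q_T)\subseteq D$. Also,
$D\subseteq\supp(Q)$, so $|D|\le q$. We will bound the two terms on the right of
\begin{equation}\label{eq:split}
  h_t\le H(X_T\mid D,X_P)+H(D\mid X_P).
\end{equation}

\medskip\noindent\emph{Describing $Q_T$ when $D$ is known.}\quad
Given the order, $X_T$ and $Q_T$ determine each other. As $\calL$ is closed
under subsets, $Q_T$ is a member of $\calL$ whose repeated elements lie in $D$.
Applying \eqref{eq:gibbs} and \eqref{eq:hyp} with $x=t/(2N)\le1/4$, we get
\begin{equation}\label{eq:first}
  H(X_T\mid D,X_P)\le6.5\,\mu t+\mu t\ln(2N/t)
  \le\mu t\,\big(\ln(N/t)+7.2\big).
\end{equation}

\medskip\noindent\emph{Describing $D$.}\quad
Since $X_P$ determines $U_P$, we have $H(D\mid X_P)\le\sum_JH(Z_J\mid X_P)$. By
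\eqref{eq:common},
\[
  H(Z_J\mid X_P)\le\MI(X_{J'};X_{J''}\mid X_P)
  +H(Z_J\mid X_{J'},X_P)+H(Z_J\mid X_{J''},X_P).
\]
The first term on the right equals
$H(X_{J'}\mid X_P)+H(X_{J''}\mid X_P)-H(X_J\mid X_P)$. Summed over all $J$,
these terms telescope to
\[
  \sum_{i\in T}H(X_i\mid X_P)-H(X_T\mid X_P)=ta_t-h_t .
\]

For the other two terms, let $|J'|=|J''|=j$. Cut $P$ into $t/j$ blocks of length
$j$, and regard $J''$ as one more block. Fix $Q$ and an element $\omega$. For
each of these $t/j+1$ blocks $W$, consider the event that $\omega\in U_{J'}$ and
that $W$ is the only block with $\omega\in U_W$. These events are disjoint, and
they are equally likely because the order is uniform. The event for $W=J''$ is
precisely $\omega\in Z_J$. Hence
$\Pr[\omega\in Z_J]\le(j/t)\Pr[\omega\in U_{J'}]$, and so
$\E|Z_J|\le(j/t)\mu j$. As $Z_J\subseteq U_{J'}$, inequality \eqref{eq:subset}
with $x=j/t$ gives
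\[
  H(Z_J\mid X_{J'},X_P)\le\mu j\cdot\frac jt\,\big(1+\ln(t/j)\big),
\]
and the same bound holds with $J''$ in place of $J'$. For $j=t/2^i$ there are
$t/j$ such terms, and together they contribute at most
$\mu t\,2^{-i}(1+i\ln2)$. Since
$\sum_{i\ge1}2^{-i}(1+i\ln2)=1+2\ln2<2.4$, we conclude that
\begin{equation}\label{eq:second}
  H(D\mid X_P)\le ta_t-h_t+2.4\,\mu t .
\end{equation}

\medskip\noindent\emph{Solving the recurrence.}\quad
Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:split}, we
obtain
\begin{equation}\label{eq:rec}
  2h_t\le ta_t+\mu t\,\big(\ln(N/t)+10\big).
\end{equation}
We claim that for $t=1,2,4,\dots,N/2$,
\[
  a_t\le\mu\big(\ln(N/t)+12\big)\qquad\text{and}\qquad
  h_t\le\mu t\,\big(\ln(N/t)+11\big).
\]
For each $t$, the first bound implies the second by \eqref{eq:rec}. The first
bound holds for $t=1$ by \eqref{eq:base}. If $2t<N$, then monotonicity gives
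$a_{2t}\le h_t/t$, so the second bound for $t$ implies the first for $2t$,
because $\ln2<1$. This proves the claim. Finally, $a_0\le q$ by \eqref{eq:base},
and therefore
\[
  \ln|\calL|=a_0+\sum_th_t\le q+q\sum_{i\ge1}2^{-i}(i\ln2+11)
  =(12+2\ln2)\,q\le14q.\qedhere
\]
\end{proof}

We can now construct the list. Note that it does not depend on the capacity
function $\kappa$.

\begin{lemma}\label{lem:list}
Given the items and an integer $q\ge1$, one can deterministically compute, in
time $2^{O(q)}$ times a polynomial in the input size, a family $\calL$ of at
most $e^{14q}$ subsets of $\calU$ with the following property. If
$\kappa\colon\Omega\to\Z_{\ge0}$ has at most $q$ zeros, and $B\subseteq\calU$
satisfies $z(B)\le q$ and $\lambda_B\le\kappa$, then some $Q\in\calL$ satisfies
\[
  |Q|=|B|,\qquad\pi(Q)\le\pi(B),\qquad\lambda_Q\le\kappa .
\]
\end{lemma}

\begin{proof}
Give the $i$-th item the weight $2^{|\calU|+1}\pi(u)+2^i$, where $u$ is that
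item, and let $w(Q)$ be the total weight of $Q$. Distinct subsets have distinct
weights, and $w(Q)\le w(Q')$ implies $\pi(Q)\le\pi(Q')$. Write
$L(Q)=\supp(Q)\setminus\rep(Q)$. This set contains the private elements of $Q$,
so it determines $Q$, and $|Q|\le|L(Q)|$.

\medskip\noindent\emph{Building the list.}\quad
Start with $\calL_0=\{\emptyset\}$. For $k=1,\dots,q$, call a set $R$ of $k$
items \emph{admissible} if $z(R)\le q$ and all its subsets with $k-1$ items
belong to $\calL_{k-1}$. Divide the admissible sets into groups: two of them are
in the same group if they have the same repeated elements, the same loads on
these elements, and the same value $a=|L(R)|$. Within each group, apply
Proposition~\ref{prop:rep} with $y=2q$ to the sets $L(R)$, weighted by $w(R)$.
Let $\calL_k$ consist of the sets $R$ that are retained, and let
$\calL=\calL_0\cup\dots\cup\calL_q$.

\medskip\noindent\emph{Length of the list.}\quad
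By construction, $\calL$ is closed under taking subsets. To check
\eqref{eq:hyp}, fix $D$ with $|D|\le q$ and $0<x\le1/4$. The size of a member is
$a$ plus the sum of the loads of its repeated elements. Once these loads and $a$
are fixed, there are at most $a+1\le2^a$ possible values of $k$, and for each of
them we retain at most $\binom{a+2q}{a}$ sets. Hence the left side of
\eqref{eq:hyp} is at most
\[
  (1+x^2+x^3+\cdots)^{|D|}\sum_{a\ge0}\binom{a+2q}{a}(2x)^a
  \le\frac{(1+x)^q}{(1-2x)^{2q+1}}
  \le e^{qx+4x(2q+1)}\le e^{13qx}.
\]
Lemma~\ref{lem:count} gives $|\calL|\le e^{14q}$. In step $k$, all admissible
sets arise by adding one item to a member of $\calL_{k-1}$. So we inspect at
most $e^{14q}|\calU|$ sets per step, and the running time follows.

\medskip\noindent\emph{Correctness.}\quad
Let $\kappa$ and $B$ be given. Among all sets with $|B|$ items, size at most
$q$, and load at most $\kappa$, let $Q$ be the unique one of minimum weight.
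Then $\pi(Q)\le\pi(B)$. We show by induction on $|R|$ that every $R\subseteq Q$
belongs to $\calL$. This is clear for $R=\emptyset$. A nonempty $R$ is
admissible by the induction hypothesis. Define
\[
  Y=\big(\supp(Q)\cup\kappa^{-1}(0)\big)\setminus\supp(R).
\]
Then $|Y|\le2q$, and $L(R)$ is disjoint from $Y$. So the group of $R$ contains a
retained set $R'$ with $w(R')\le w(R)$ and $L(R')\cap Y=\emptyset$. The private
elements of $Q\setminus R$ lie in $Y$, so $R'$ is disjoint from $Q\setminus R$.
Thus $Q'=(Q\setminus R)\cup R'$ has the same number of items and the same size
as $Q$.

We claim that $\lambda_{Q'}\le\kappa$. Recall that $R$ and $R'$ have the same
repeated elements with the same loads, and consider an element $\omega$.
\begin{itemize}
\item If $\omega\in\supp(R)$, then $\lambda_{R'}(\omega)\le\lambda_R(\omega)$,
  so $\lambda_{Q'}(\omega)\le\lambda_Q(\omega)\le\kappa(\omega)$.
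\item If $\omega\in Y$, then $\lambda_{R'}(\omega)=\lambda_R(\omega)=0$, so
  $\lambda_{Q'}(\omega)=\lambda_Q(\omega)\le\kappa(\omega)$.
\item Otherwise, $\lambda_Q(\omega)=0$ and $\kappa(\omega)\ge1$. As $\omega$ is
  not repeated in $R'$, we get $\lambda_{Q'}(\omega)\le1\le\kappa(\omega)$.
\end{itemize}
Since $w(Q')\le w(Q)$, the choice of $Q$ forces $Q'=Q$. Hence $R=R'\in\calL$.
In particular, $Q\in\calL$.
\end{proof}

Lemma~\ref{lem:list} requires almost all capacities to be positive. This is
exactly what one additional voter provides, and it leads to our main result.

\begin{theorem}\label{thm:main}
For every $\eps>0$, SP-AV-\textsc{support bribery} with arbitrary preferences
and arbitrary cost functions has a deterministic $(1+\eps)$-approximation
algorithm with running time $2^{O(b)}n^{\lceil1/\eps\rceil-1}|I|^{O(1)}$. The
hidden constants are absolute.
\end{theorem}

\begin{proof}
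Let $r=\lceil1/\eps\rceil-1$. Call a voter $v$ \emph{eligible} if she does not
approve $p$, her price is finite, and $\rank(p,v)-\ell_v\le b$. The eligible
voters are our items. The set $S_v$ consists of a new private element $e_v$ and
the candidates other than $p$ who gain an approval when $v$ is bought. Thus
$|S_v|=\rank(p,v)-\ell_v$. Buying a set $A$ of eligible voters lowers the lead
$s(c)-s(p)$ of each $c\ne p$ by exactly $|A|-\lambda_A(c)$.

\medskip\noindent\emph{The algorithm.}\quad
Compute the list $\calL$ of Lemma~\ref{lem:list} for $q=2b$. Sort the eligible
voters by nondecreasing price, and let $V_0$ consist of the first $b$ of them
(or of all of them, if there are fewer). We try the following sets $A$:
\begin{enumerate}
\item[(a)] $A=Q\cup\{x\}$, where $Q\in\calL$ and $x$ is an eligible voter;
\item[(b)] $A=A_0\cup A_1$, where $A_0\subseteq V_0$ and $A_1$ consists of at
  most $r$ eligible voters.
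\end{enumerate}
For each $A$, we buy its members and freeze them, forbid all further increases,
and run the algorithm of Theorem~\ref{thm:onesided} for negative costs with
parameter $b$. We return the cheapest successful bribery found. The running time
is as stated.

\medskip\noindent\emph{The optimal bribery.}\quad
Suppose that $\opt_b(I)$ is finite and is attained by $\vect$. An increase that
gives no new approval to $p$ can be canceled, and an increase that goes beyond
$p$ can be cut off at $p$. So we may assume that $\vect$ buys a set $B$ of
eligible voters and decreases the counts of a disjoint set $G$ of voters. We
have $z(B)\le b$ and $|B\cup G|\le b$.

Call a set $A$ of eligible voters \emph{good} if $A\cap G=\emptyset$ and
\begin{equation}\label{eq:good}
  |A|-\lambda_A(c)\ge|B|-\lambda_B(c)\qquad\text{for all candidates }c\ne p .
\end{equation}
After a good set $A$ is bought, the decreases of $\vect$ are still available,
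and they make $p$ a winner. So if the algorithm tries $A$, it finds a successful
bribery of cost at most $\opt_b(I)+\pi(A)-\pi(B)$.

Let $\tau=\opt_b(I)/(r+1)\le\eps\cdot\opt_b(I)$, and call an eligible voter
\emph{cheap} if her price is at most $\tau$. At most $r$ members of $B$ are not
cheap. It suffices to show that the algorithm tries a good set $A$ with
$\pi(A)\le\pi(B)+\tau$.

\medskip\noindent\emph{All cheap voters belong to $B\cup G$.}\quad
In this case there are at most $b$ cheap voters, so all of them lie in $V_0$.
Then the good set $B$ itself is tried in~(b).

\medskip\noindent\emph{Some cheap voter $x$ lies outside $B\cup G$.}\quad
Let $F=S_x\cup\{e_v\mid v\in G\text{ is eligible}\}$, and define
\[
  \kappa(\omega)=
  \begin{cases}
    \lambda_B(\omega)&\text{if }\omega\in F,\\
    \lambda_B(\omega)+1&\text{otherwise.}
  \end{cases}
\]
This function has at most $|F|\le2b$ zeros, and $\lambda_B\le\kappa$.
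Lemma~\ref{lem:list} provides $Q\in\calL$ with $|Q|=|B|$, $\pi(Q)\le\pi(B)$, and
$\lambda_Q\le\kappa$. Since $\kappa$ vanishes on the private elements of $x$ and
of the eligible voters in $G$, the set $Q$ contains none of these voters. Hence
$A=Q\cup\{x\}$ is disjoint from $G$ and has $|B|+1$ members. For a candidate
$c\in S_x$ we have $\lambda_A(c)=\lambda_Q(c)+1\le\lambda_B(c)+1$. For any other
candidate $c\ne p$ we have $\lambda_A(c)=\lambda_Q(c)\le\lambda_B(c)+1$. So
\eqref{eq:good} holds, and $A$ is good. It is tried in~(a), and
$\pi(A)\le\pi(B)+\tau$.
\end{proof}

The proof works for any $\tau\ge0$ such that at most $r$ members of $B$ have a
price above $\tau$. Taking $r=0$, we obtain in time $2^{O(b)}|I|^{O(1)}$ a
bribery whose cost exceeds $\opt_b(I)$ by at most the price of a single voter
bought by the optimum.

One may ask whether the exponent of $n$ has to depend on $\eps$. Under unit
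costs, choosing $\eps<1/b$ gives an exact algorithm, so the hardness result
of~\cite[Theorem~11]{sfe} excludes a bounded exponent unless
$\mathrm{FPT}=\mathrm{W[1]}$. Our next theorem indicates that linear growth in
$1/\eps$ is the right rate. Its gap comes from checking a sum modulo many
primes, an idea used for $k$-\textsc{sum} in~\cite{klm19}.

\begin{theorem}\label{thm:exponent}
Suppose that SP-AV-\textsc{support bribery} can be $(1+\eps)$-approximated, for
all rational $\eps>0$, in time $f(b,\eps)|I|^{g(1/\eps)}$, where $f$ and
$g\ge1$ are computable. Then $k$-\textsc{sum} can be solved in time
$f'(k)N^{O(g(4k+3))}$ for a computable function $f'$. In particular, an exponent
of $o(1/\eps)$ would solve $k$-\textsc{sum} in time $f'(k)N^{o(k)}$.
\end{theorem}

\begin{proof}
We may assume that $N\ge k\ge2$. Let $h=6k^2$, and let $P_1,\dots,P_h$ be the
first $h$ primes greater than $N^{1/k}$. By Bertrand's postulate, each of them
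is at most $2^{h+1}N^{1/k}$. A sum of $k$ input numbers has absolute value at
most $N^{3k}$. If it is nonzero, it is therefore divisible by fewer than $h/2$
of these primes.

The candidates are $p$, a leader $d$, guards $g_1,\dots,g_k$, and a candidate
$c_{i,j,r}$ for each $i\in[k]$, $j\in[h]$, and residue $r$ modulo $P_j$. There
are two kinds of voters who can be bribed.
\begin{itemize}
\item For each number $a$ in list $i$, a \emph{number voter} approves nobody.
  Her ranking starts with $g_i$, then the $h$ candidates
  $c_{i,j,a\bmod P_j}$ for $j\in[h]$, and then $p$. An increase by at most $h+2$
  costs $2h$.
\item For each $j\in[h]$ and each tuple of residues $(r_1,\dots,r_k)$ that sums
  to zero modulo $P_j$, a \emph{check voter} with index $j$ approves exactly
  $c_{1,j,r_1},\dots,c_{k,j,r_k}$. Every decrease costs $1$.
\end{itemize}
All other changes have infinite cost. Let $L$ be $k$ plus the number of check
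voters. We add frozen voters, each approving one candidate, so that $p$ has
score $L-k$, each guard has score $L-1$, and all other candidates have score
$L$. There are at most $h2^{k(h+1)}N$ check voters, so the instance can be built
in time $f''(k)N^{O(1)}$ for a computable $f''$. Set $b=k(h+2)+kh$.

Suppose that $a_1+\dots+a_k=0$. We buy the corresponding number voters, and for
each $j$ we make the check voter for $(a_1,\dots,a_k)$ modulo $P_j$ withdraw all
her approvals. Then $p$ has score $L$ and nobody has more. The cost is $(2k+1)h$
and the total change is $b$.

Conversely, take a successful bribery of cost less than $(2k+\frac32)h$. It
affects at most $k$ number voters. To catch up with $d$, it must buy exactly
$k$, and $p$ ends with score $L$. Because of the guards, these voters come from
different lists; let $a_1,\dots,a_k$ be their numbers. For each $j$, all $k$
candidates $c_{i,j,a_i\bmod P_j}$ must lose a point. This requires at least one
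check voter with index $j$, and at least two unless $P_j$ divides
$a_1+\dots+a_k$. If the sum were nonzero, the cost would exceed $2hk+\frac32h$.
So the sum is zero.

For $\eps=1/(4k+3)$ we have $(1+\eps)(2k+1)h<(2k+\frac32)h$, and hence a
$(1+\eps)$-approximation algorithm decides the instance.
\end{proof}

\section{Support Bribery under Fallback Voting}\label{sec:fallback}

Under SP-AV, one more point for $p$ makes up for one more point for any rival.
Under Fallback voting this is not so, since a rival who reaches a majority in an
earlier round defeats $p$ whatever the score of $p$ is. We now show that this
difference rules out any analog of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:fallback}
Let $\rho$ be a computable function with positive integer values, and let
$0<\delta\le1$ be a constant. Unless $\mathrm{FPT}=\mathrm{W[1]}$,
\textsc{support bribery} has no FPT approximation algorithm with ratio
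$\rho(b)\,m^{1-\delta}$ under Fallback or under simplified Fallback, even for
unit costs.
\end{theorem}

\begin{proof}
We reduce from \textsc{multicolored clique} with $k\ge4$. Let $K=\binom k2$ and
$b=4K+k^2$, and let $\Delta\ge b$ be an integer to be fixed later. The set $R$
of \emph{rivals} contains a candidate $g_{ij}$ for each two-element subset
$\{i,j\}$ of $[k]$, and a candidate $c_{u,j}$ for each $u\in\calV^i$ and
$j\ne i$. The other candidates are $p$, $d$, and dummies. Put $r=|R|+k+4$ and
$M=|\calV|+|\calE|+K+2$. There will be $n=2M-1$ voters, so $M$ is the majority
threshold.

We specify only the first $r+2\Delta+1$ positions of each vote. Those among them
that are not mentioned below are filled with dummies, and no dummy occurs in
this part of two different votes.
\begin{itemize}
\item For each vertex $u$, a \emph{vertex voter} ranks the $k-1$ candidates
  $c_{u,j}$ in positions $r-k+1,\dots,r-1$ and $p$ in position $r$. Her approval
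  count is $r$.
\item For each edge $uv$ with $u\in\calV^i$ and $v\in\calV^j$, an \emph{edge
  voter} ranks $c_{u,j}$, $c_{v,i}$, $g_{ij}$, $p$ in positions $r-3,\dots,r$.
  Her approval count is $r-4$.
\item The remaining $M+K+1$ voters are \emph{fillers}. They have approval count
  $r+\Delta+1$ and rank $d$ in position $r+1$. Each rival is ranked before
  position $r$ by exactly $M-2$ fillers, and $p$ is ranked in position $r$ by
  exactly $|\calE|+k+2$ fillers.
\end{itemize}
Thus $s(c_{u,j})=M-1$, $s(g_{ij})=M-2$, and $s(p)=M-(K-k)$.

Consider a bribery with total change at most $\Delta$. It leaves all approval
counts within the specified part of the votes, and in the fillers' votes it
affects only dummies. Afterwards, each dummy has at most one approval, the
rivals are approved only before position $r$, candidate $p$ only in position
$r$, and $d$ reaches a majority in round $r+1$. So, under both rules, the bribery
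is successful if and only if $p$ ends with at least $M$ approvals and each rival
ends with at most $M-1$.

If the graph has a $k$-clique, buy its $K$ edge voters, and decrease the counts
of its $k$ vertex voters by $k$. Then $p$ has $M$ approvals, each $g_{ij}$ has
$M-1$, and the scores of the candidates $c_{u,j}$ are unchanged. This bribery is
successful, and its cost and total change are both equal to $b$.

Conversely, suppose that some successful bribery has cost at most $\Delta$. Let
$F$ be the set of edges whose voters approve $p$ afterwards, and let $U$ be the
set of vertices whose voters no longer approve $p$. Then $|F|-|U|\ge K-k$.
Because of the candidates $g_{ij}$, the set $F$ has at most one edge between any
two classes. If $uv\in F$ with $v\in\calV^j$, then $c_{u,j}$ gains an approval,
so she must lose the approval of the vertex voter of $u$. This voter then stops
approving $p$ as well, so $u\in U$. Hence all edges of $F$ lie inside $U$. If
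$U$ meets exactly $k'$ classes, we obtain
\[
  \frac{k(k-3)}2=K-k\le|F|-|U|\le\binom{k'}2-k'=\frac{k'(k'-3)}2 .
\]
As $k\ge4$ and $0\le k'\le k$, this forces $k'=k$, $|U|=k$, and $|F|=K$. So $U$
is a $k$-clique.

It remains to choose $\Delta$. We have $m\le\Gamma\Delta$, where
$\Gamma=|R|+2+n(r+3)$ is polynomial in the size of the graph and does not depend
on $\Delta$. Take $\Delta=(\rho(b)\,b\,\Gamma)^{\lceil1/\delta\rceil}$. Then the
construction takes FPT time, and
$\rho(b)\,m^{1-\delta}\,b\le\rho(b)\,b\,\Gamma\Delta^{1-\delta}\le\Delta$. An
algorithm with the stated ratio therefore returns a successful bribery of cost
at most $\Delta$ if and only if the graph has a $k$-clique.
\end{proof}

\section{Conclusions and Future Work}

With the total change in the approval counts as the parameter, the three rules
behave alike as long as all counts move in one direction: the problem can then
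be solved exactly in single-exponential time. When both directions are allowed,
they part ways. SP-AV has a single-exponential approximation scheme on every
electorate, whereas the two Fallback rules are W[1]-hard to approximate within
any factor that depends only on the parameter.

Several questions remain. The elections in Theorem~\ref{thm:fallback} need not
be single-peaked, and we do not know how well Fallback-\textsc{support bribery}
can be approximated on that domain. The constant in the exponent of
Lemma~\ref{lem:list} is large, and we have made no attempt to optimize it; it
would be interesting to match the base $2$ of Theorem~\ref{thm:onesided}.
Finally, Theorem~\ref{thm:exponent} ties the exponent $1/\eps$ to
$k$-\textsc{sum}, and one would like to obtain the same linear bound from the
assumption that $k$-cliques cannot be found in time $N^{o(k)}$.

\end{document}
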